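\documentclass[amsmath,amssymb]{revtex4}

\begin{document}

\title{Yang-Lee zeros of two-temperature ferromagnets: when the circle theorem survives.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized Yang-Lee zeros are studied for Ising ferromagnets whose fast and slow spins are coupled to two thermal baths with temperature ratio $n$. The circle theorem is proved to hold for all such ferromagnets if and only if $n$ is an integer. For a star of spins the limiting distribution of zeros is found exactly. Bounded coordination restores the theorem: if the fast spins form trees with at most $m$ bonds to slow spins, it holds for every real $n\ge m-3$, and this linear dependence on $m$ is optimal up to a constant factor. A necessary and sufficient condition is given for mutually uncoupled fast spins. The examples also answer a question of Ruelle. For small $n$ the zeros can reach the real axis at a nonzero field.
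\end{abstract}
\maketitle

In 1952 Yang and Lee traced phase transitions to the complex zeros of the partition function, and proved that the fugacity zeros of any Ising ferromagnet lie on the unit circle \cite{LY}. This circle theorem excludes a transition at nonzero field. Fisher later introduced zeros in the complex temperature \cite{Fisher}. Both subjects are reviewed in \cite{Bena}.

The algebra behind the circle theorem was clarified by Asano \cite{Asano} and Ruelle \cite{Ruelle}. Ruelle showed that only ferromagnetic pair interactions satisfy it at all temperatures. He left open whether a real Hamiltonian can enter and leave the Lee-Yang class in several successive temperature intervals. Violations of the theorem are known in equilibrium, for instance on annealed scale-free networks \cite{Kras}.

Away from equilibrium, zeros have been defined through the normalization of a steady state \cite{Arndt,Blythe}. Sargsyan \cite{Sarg} introduced them for systems with fast and slow variables in contact with different baths. He treated Ising chains with fast couplings or fast fields and found zeros off the unit circle. However, the complex parameter in those chains is the amplitude of a fast variable. In the fast-field chain the zeros are off the circle even at equal temperatures, as one sees by setting $T_h=T_s$ in his solution. The effect of the second temperature on the circle theorem was therefore left undetermined. In this work it is studied on arbitrary graphs and for arbitrary real temperature ratios.

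Let fast spins $\sigma_v=\pm1$ be kept at temperature $T_\sigma$, and slow spins $s_1,\dots,s_N=\pm1$ at temperature $T_s$. By a \emph{two-temperature ferromagnet} we mean a finite system with
\begin{equation}
H=H_0-B\sum_j s_j,\qquad
H_0=-\sum J_{vw}\sigma_v\sigma_w-\sum J_{vj}\sigma_v s_j-\sum J_{jk}s_js_k ,
\end{equation}
where all couplings are nonnegative. For widely separated time scales the steady state \cite{Coolen,AN,AP} has the partition function used in \cite{Sarg},
\begin{equation}
Z(h)=\sum_s W(s)^n e^{h\sum_j s_j},\qquad W(s)=\sum_\sigma e^{-H_0/T_\sigma},\qquad
n=\frac{T_\sigma}{T_s},\quad h=\frac{B}{T_s}. \label{Z}
\end{equation}
The field acts on the slow spins, so that $Z$ is a Laurent polynomial in $\mu=e^h$ for every $n>0$. It has $N$ zeros on the cylinder $\mathbb C/i\pi\mathbb Z$ of values of $h$. We say that the circle theorem holds if all of them have $\mathrm{Re}\,h=0$, that is $|\mu|=1$. Couplings divided by $T_\sigma$ are denoted by $K$.

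We need some standard tools. To a weight $w$ on $\{\pm1\}^k$ associate
\begin{equation}
P_w(z)=\sum_s w(s)\prod_{j:\,s_j=-1}z_j ,\qquad w^*(s)=w(-s).
\end{equation}
Call $w$ \emph{stable} if $P_w\neq0$ whenever all $|z_j|<1$. Since $Z$ is even in $h$, stability of $W^n$ implies the circle theorem. The following facts are known.

(a) A weight $\exp(\sum K_{ij}s_is_j)$ with $K_{ij}\ge0$ is stable \cite{LY}. Fixing a spin to $+1$ (setting $z_j=0$) preserves stability. So does summing a positive weight over a spin, by Hurwitz's theorem as $z_j\to1$.

(b) Pointwise products of stable weights are stable, and identifying two spins preserves stability \cite{Asano}; see also Proposition 2(c) and Remark A4 of \cite{Ruelle}.

(c) If $w$ is real and stable, then $|P_{w^*}|\le|P_w|$ whenever all $|z_j|<1$. Hence a real even weight is stable if its restriction to $s_1=+1$ is stable (Theorem 3 of \cite{Ruelle} and its proof).

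By (a) and (b), $W^n$ is stable for every positive integer $n$. The difficulty lies in the other values of $n$.

Let us begin with the simplest model, a star in which one fast spin is joined to $N$ slow spins by equal couplings $J>0$. Put $K=J/T_\sigma$, $b=nK=J/T_s$ and $h=a+i\theta$.

\medskip\noindent\textbf{Theorem 1.} \emph{As $N\to\infty$, the normalized counting measure of the zeros of the star converges weakly to $(2\pi)^{-1}\Delta\Phi$, where}
\begin{equation}
\Phi(h)=\begin{cases}
\log\max\{|\cosh(h+b)|,\,|\cosh(h-b)|\}, & n\in\mathbb N,\\
\log\max\{|\cosh(h+b)|,\,|\cosh(h-b)|,\,1\}, & n\notin\mathbb N.
\end{cases}
\end{equation}
\emph{If $n\notin\mathbb N$ and $\sinh b<1$, the part of the limit off the unit circle lies on the two arcs}
\begin{equation}
\sinh(|a|+b)=|\sin\theta| \label{arc}
\end{equation}
\emph{and has total mass $\frac2\pi\arccos(\sinh^2b)$. In all other cases the limit lies on the circle. In particular, the circle theorem holds for all two-temperature ferromagnets with ratio $n$ if and only if $n$ is an integer.}

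\medskip\noindent\emph{Proof.} Let $M$ be a sum of $N$ independent fair signs. Then
\[
Y_N:=2^{-N}Z=\mathbb E\big[(2\cosh KM)^ne^{hM}\big].
\]
By symmetry we may take $a>0$. With $u_j=(n-2j)K$, the binomial series gives
\begin{equation}
(2\cosh Kx)^n=\sum_{j\ge0}\binom nj e^{u_j|x|}. \label{bin}
\end{equation}
We shall use the identity $|\cosh(h+u)|^2=\sinh^2(a+u)+\cos^2\theta$ for real $u$. For integer $n$ we have $Y_N=\sum_{j\le n}\binom nj\cosh^N(h+u_j)$. The term with $u_0=b$ dominates, so $N^{-1}\log|Y_N|\to\Phi$.

Now let $n\notin\mathbb N$, and assume $a\ne\pm u_j$ for all $j$. Subtract the finitely many exponentials that grow after multiplication by $e^{ax}$:
\begin{equation}
r(x)=(2\cosh Kx)^n-\sum_{u_j>-a}\binom nj e^{u_jx}-\sum_{u_j>a}\binom nj e^{-u_jx}.
\end{equation}
By Eq. (\ref{bin}), $r(x)e^{ax}$ decays exponentially as $x\to\pm\infty$. Moreover,
\begin{equation}
Y_N=\sum_{u_j>-a}\binom nj\cosh^N(h+u_j)+\sum_{u_j>a}\binom nj\cosh^N(h-u_j)+\mathbb E\big[r(M)e^{hM}\big]. \label{split}
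\end{equation}
Among the hyperbolic cosines, $\cosh(h+b)$ has strictly the largest modulus. The quantity $\sqrt{\pi N/2}\,\mathbb P(M=x)$ is uniformly bounded and tends to $1$ when $x\equiv N\pmod 2$. Along $N$ of fixed parity $e$, dominated convergence therefore gives
\begin{equation}
\sqrt{\pi N/2}\;\mathbb E\big[r(M)e^{hM}\big]\to\Theta_e(h)=\sum_{x\equiv e\ (\mathrm{mod}\ 2)}r(x)e^{hx}.
\end{equation}

For $x>0$,
\[
r(x)=\sum_{u_j<-a}\binom nj e^{u_jx}-\sum_{u_j>a}\binom nj e^{-u_jx}.
\]
No binomial coefficient vanishes here. The exponents are distinct, because $u_j=-u_k$ would imply $n=j+k$. Thus $r(x)\neq0$ for all large $x$. In each strip between consecutive excluded values of $a$, the Laurent series $\Theta_e$ is consequently a nonzero analytic function, and its zeros are isolated.

It follows from Eq. (\ref{split}) that $N^{-1}\log|Y_N|\to\Phi$ almost everywhere. These functions are subharmonic and locally uniformly bounded above. By the compactness theorem for subharmonic functions (Theorem 4.1.9 of \cite{Hor}), they converge in $L^1_{\rm loc}$. Taking Laplacians gives the limiting measure.

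For $a>0$ this measure is $(2\pi)^{-1}|d\arg\cosh(h+b)|$ on the curve $|\cosh(h+b)|=1$. This is the arc (\ref{arc}), which is nonempty exactly when $\sinh b<1$. For $0<\theta<\pi$ we have on it
\[
\cosh(h+b)=\cos\theta\sqrt{1+\sin^2\theta}+i\sin^2\theta .
\]
The argument increases from $\arcsin(\sinh^2b)$ to $\pi-\arcsin(\sinh^2b)$. Each of the two arcs thus carries mass $\pi^{-1}\arccos(\sinh^2b)$. $\square$

\medskip
At fixed $J/T_s$ the limiting distribution is the same for all non-integer $n$, and it jumps at every integer when $\sinh b<1$. For small $b$ almost all zeros are off the circle. In the variable $y=e^{-2(h+b)}$ the arc lies on $|1+y|^2=4|y|$, a curve known from the zeros of sections of the binomial expansion \cite{JN}.

The violation persists in the thermodynamic limit of a short-range system. Take a star with $m$ slow spins whose partition function $Z_0$ has a zero $h_0$ off the imaginary axis. Write $Z_0=Z_++Z_-$ according to the value of its first slow spin. Arrange an even number $L$ of copies in a ring, and couple the first slow spins of neighboring copies with strength $\epsilon T_s$. The transfer matrix $V_{ss'}=e^{\epsilon ss'}Z_{s'}$ gives
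\begin{equation}
Z=\mathrm{Tr}\,V^L=e^{\epsilon L}\prod_{k=1}^{L/2}\Big[Z_0^2-4(1-e^{-4\epsilon})Z_+Z_-\cos^2\frac{(2k-1)\pi}{2L}\Big].
\end{equation}
Fix a small disc around $h_0$. By Rouch\'e's theorem, for small $\epsilon$ independent of $L$, each factor has at least two zeros in it. So at least a fraction $1/m$ of the zeros stays away from the circle for all $L$.

The next step is to bound the coordination of the fast spins and ask when the circle theorem returns. The following lemma converts an infinitesimal bond into a finite one.

\medskip\noindent\textbf{Lemma.} \emph{Let $w_u$, $u\in\mathbb R$, be real weights, differentiable in $u$, with $w_{-u}=w_u^*$. Suppose that $w_u$ and $\zeta w_u+\partial_uw_u$ are stable for all $u\ge0$ and $\mathrm{Re}\,\zeta>0$. Then $(s_0,s)\mapsto w_{u+Ks_0}(s)$ is stable for all $u,K\ge0$.}

\medskip\noindent\emph{Proof.} Fix $z$ in the open unit polydisc and put $G(u)=P_{w_u}(z)$. For $u\ge0$ the assumptions give $G\neq0$ and $\mathrm{Re}(G'/G)\ge0$. Hence $|G|$ is nondecreasing on $[0,\infty)$. By (c), $|G(-u)|\le|G(u)|$ for $u\ge0$. Therefore
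\[
|G(u-K)|\le\big|G(|u-K|)\big|\le|G(u+K)|,
\]
and $G(u+K)+z_0G(u-K)\neq0$ for $|z_0|<1$. $\square$

\medskip
Consider first fast spins that are not coupled to each other. Write $g(u)=\cosh^nu$.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $n>0$ and $m\ge2$. The circle theorem holds for all two-temperature ferromagnets with ratio $n$, whose fast spins are mutually uncoupled and have at most $m$ slow neighbors each, if and only if}
\begin{equation}
E(\zeta,u):=(\zeta+\partial_u)^{m-1}g(u)\neq0\qquad\text{\emph{for all }}\ \mathrm{Re}\,\zeta>0,\ u\ge0. \label{crit}
\end{equation}
\emph{For $m=4$ this condition is equivalent to $n\ge2/3$.}

\medskip\noindent\emph{Proof.} Assume (\ref{crit}). Up to a constant, $W^n$ is a product of ferromagnetic pair factors and of factors $g(\sum_{j\le m}K_js_j)$ with $K_j\ge0$. By (a) and (b) it suffices to treat one factor of the second kind. For $0\le l\le m-1$ define weights on $m-1$ spins by
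\begin{equation}
w^{(l)}_u(s)=\prod_{j=l+1}^{m-1}(1+s_j\partial_u)\;g\Big(u+\sum_{j=1}^{l}K_js_j\Big).
\end{equation}
We show by induction on $l$ that they are stable for all $u\ge0$.

With $\zeta_j=(1+z_j)/(1-z_j)$, which ranges over the right half-plane, we have
\begin{equation}
(1+\partial_u)+z_j(1-\partial_u)=(1-z_j)(\zeta_j+\partial_u). \label{cay}
\end{equation}
For $l=0$ we thus need $\prod_j(\zeta_j+\partial_u)g\neq0$. This expression is symmetric and multiaffine in the $\zeta_j$. By the Grace-Walsh-Szeg\H{o} theorem (Theorem A5 of \cite{Ruelle}), it has no zeros in the product of half-planes if it has none on the diagonal. The latter is condition (\ref{crit}).

For the inductive step write $w_u^{(l)}=(1+s_{l+1}\partial_u)w_u$, where $w_u$ is a weight on the other $m-2$ spins. Since $g$ is even, $w_{-u}=w_u^*$. By Eq. (\ref{cay}), stability of $w^{(l)}_u$ means that $\zeta w_u+\partial_uw_u$ is stable for $\mathrm{Re}\,\zeta>0$. Letting $\zeta\to\infty$, Hurwitz's theorem shows that $w_u$ is stable or zero. It is not zero, because $\sum_sw_u(s)>0$. The Lemma now shows that $w_u^{(l+1)}=w_{u+K_{l+1}s_{l+1}}$ is stable.

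Finally, $w^{(m-1)}_{K_m}$ is the restriction of $g(\sum K_js_j)$ to $s_m=+1$. Fact (c) completes the proof of sufficiency.

Conversely, suppose that $E(\cdot,u)$ has a zero in the right half-plane for some $u\ge0$. Join one fast spin to $s_1,\dots,s_{m-1}$ with $K=\epsilon$, and to $s_0$ with $K=u$. Put
\[
X_\pm(h)=\sum_{s_1,\dots,s_{m-1}}g\Big(\pm u+\epsilon\sum_js_j\Big)e^{h\sum_js_j}.
\]
At $h=i\pi/2+\epsilon\zeta$ we have $e^{hs_j}=is_je^{\epsilon\zeta s_j}$. The sum is then a central difference of order $m-1$, and locally uniformly in $\zeta$
\[
X_+=(2i\epsilon)^{m-1}[E(\zeta,u)+O(\epsilon)].
\]
For small $\epsilon$, $X_+$ therefore has a zero with $\mathrm{Re}\,h>0$. Tie $s_0$ rigidly to $L-1$ additional slow spins. The partition function becomes a nonvanishing multiple of $X_++e^{-2Lh}X_-$. By Hurwitz's theorem it has a zero with $\mathrm{Re}\,h>0$ for large $L$. This zero survives when the rigid ties are replaced by large finite couplings.

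For $m=4$ put $\tau=\tanh u$. Then $E/g=\zeta^3+3A_1\zeta^2+3A_2\zeta+A_3$, where
\[
A_1=n\tau,\qquad A_2=n(1-\tau^2)+n^2\tau^2,\qquad A_3=n\tau\big[(3n-2)(1-\tau^2)+n^2\tau^2\big].
\]
If $n<2/3$, then $A_3<0$ for small $\tau>0$, and there is a positive root. If $n\ge2/3$ and $\tau>0$, the Routh-Hurwitz conditions $A_1>0$ and $9A_1A_2>A_3>0$ hold. At $\tau=0$ the roots are $0$ and $\pm i\sqrt{3n}$. $\square$

\medskip
We now allow the fast spins to interact. The result resembles the theorem of FitzGerald and Horn \cite{FH}, that entrywise powers $\ge d-2$ preserve positive semidefiniteness of $d\times d$ matrices with nonnegative entries. We borrow their idea of trading one unit of the exponent for one dimension by differentiation.

\medskip\noindent\textbf{Theorem 3.} \emph{Let the bonds between fast spins form a forest, each tree of which has at most $m$ bonds to slow spins. The couplings between slow spins are arbitrary nonnegative numbers. Then the circle theorem holds for every real $n>0$ with $n\ge m-3$.}

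\emph{Conversely, if $n\notin\mathbb N$ and}
\begin{equation}
m\ge7n+8+\log_2\frac1{|\sin\pi n|}, \label{fail}
\end{equation}
\emph{it fails for the star with $m$ slow spins for all sufficiently small $K>0$.}

\medskip\noindent\emph{Proof.} By (a) and (b), it suffices to consider a single tree whose $m$ bonds end at $m$ different slow spins. We prove by induction on $m$ that its weight $W^n$ is stable for $n\ge\max(m-3,0)$.

Smaller $m$ reduce to $m=3$ by adding bonds of zero strength. For $m=3$ the positive even weight $W$ has the form $C\exp(\sum_{i<j}\tilde K_{ij}s_is_j)$, with
\[
4\tilde K_{12}=\log\frac{W(+,+,+)\,W(-,-,+)}{W(+,-,+)\,W(-,+,+)}.
\]
Griffiths' second inequality \cite{GKS} says that $s_1$ and $s_2$ are nonnegatively correlated when $s_3=+1$. Hence $\tilde K_{12}\ge0$, and similarly for the other pairs. By (a), $W^n$ is stable for all $n\ge0$.

Let $m\ge4$. Summing over a fast leaf with no bond to a slow spin only changes $W$ by a constant. Summing over a fast leaf with exactly one such bond produces a nonnegative bond from its fast neighbor to that slow spin. After repeating these operations, either one fast spin is left or every leaf carries at least two bonds to slow spins. In both cases some fast spin $v$ carries two such bonds, say $K_1$ and $K_2$ to $s_1$ and $s_2$.

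Let $V_u(s_3,\dots,s_m)$ be the weight obtained by replacing these two bonds with a factor $e^{u\sigma_v}$. Then
\[
W=V_{K_1s_1+K_2s_2},\qquad V_{-u}=V_u^*.
\]
For $u\ge0$, $V_u$ is the weight of a tree with $m-1$ bonds in which one slow spin is fixed to $+1$. Thus $V_u$ is stable by (a), and $V_u^{n-1}$ is stable by the induction hypothesis.

Let $U(\sigma_v,s_3,\dots,s_m)$ be the weight at $u=0$ before summation over $\sigma_v$. It is stable by (a), and
\begin{equation}
P_{\zeta V_u+\partial_uV_u}(z)=(\zeta+1)e^u\,P_U\Big(e^{-2u}\frac{\zeta-1}{\zeta+1},\,z\Big).
\end{equation}
So $\zeta V_u+\partial_uV_u$ is stable for $\mathrm{Re}\,\zeta>0$ and $u\ge0$. By (b), the weights
\[
w_u=V_u^{n-1}V_u,\qquad \zeta w_u+\partial_uw_u=nV_u^{n-1}\Big(\frac\zeta nV_u+\partial_uV_u\Big)
\]
are stable too. The Lemma, with $u=K_1$ and $K=K_2$, shows that the restriction of $W^n$ to $s_1=+1$ is stable. By (c), so is $W^n$.

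For the converse, expand the partition function of the star as
\[
Z=2^n(2\cosh h)^m\,q(\tanh^2h),\qquad q(t)=\sum_k\binom m{2k}c_{2k}t^k ,
\]
where
\begin{equation}
c_{2k}=2^{-m}\sum_s s_1\cdots s_{2k}\,g\Big(K\sum_js_j\Big)=K^{2k}g^{(2k)}(0)+O(K^{2k+2}).
\end{equation}
We have $q(0)>0$ and $q(1)=g(Km)>0$. Every $t\notin(-\infty,0]\cup\{1\}$ equals $\tanh^2h$ for some $h$ with $\mathrm{Re}\,h>0$. The circle theorem would therefore force all roots of $q$ to be negative, and hence all $c_{2k}\ge0$. It remains to find $2k\le m$ with $g^{(2k)}(0)<0$.

Put $R=3\pi/2$. The function $g$ continues analytically to the disc $|x|<R$ slit along $\pm i[\pi/2,R)$. On the right and left sides of the upper slit its values at $iy$ are $e^{i\pi n}|\cos y|^n$ and $e^{-i\pi n}|\cos y|^n$. On the circle, $|g|\le\cosh^nR<2^{6n}$. Cauchy's formula gives
\begin{equation}
\frac{g^{(2k)}(0)}{(2k)!}=(-1)^{k+1}\frac{2\sin\pi n}{\pi}\int_{\pi/2}^{R}\frac{|\cos y|^n}{y^{2k+1}}\,dy+\eta_k,\qquad|\eta_k|<2^{6n}R^{-2k}.
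\end{equation}
Restricting the integral to $[2\pi/3,3\pi/4]$ bounds it below by $2^{-n}(R/2)^{-2k}\log\frac98$. Since $\frac2\pi\log\frac98>2^{-4}$, the first term determines the sign as soon as
\[
2k\ge7n+4+\log_2(1/|\sin\pi n|).
\]
By (\ref{fail}), two consecutive such values of $k$ satisfy $2k\le m$. For one of them the sign is negative. $\square$

\medskip
Let $n_c(m)$ be the infimum of the ratios above which the circle theorem holds for all the systems of Theorem 3. Taking half-integer $n$ in (\ref{fail}), we obtain for $m\ge3$
\begin{equation}
\frac{m-15}{7}\le n_c(m)\le m-3 .
\end{equation}
As examples, let one sublattice of a bipartite nearest-neighbor ferromagnet be fast and the other slow. Theorems 2 and 3 give the circle theorem for all $n>0$ on the honeycomb lattice, for $n\ge2/3$ on the square and diamond lattices, and for $n\ge3$ on the simple cubic lattice. These statements hold at every volume and for arbitrary nonnegative couplings.

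Theorem 3 also answers the question in Section 11 of \cite{Ruelle}. Regard $-\log\cosh(K\sum_{j\le m}s_j)$ as a real equilibrium Hamiltonian and $n$ as its inverse temperature. Given $L$, take $m\ge7L+8$ and $K$ small. The Lee-Yang property then fails at $n=\frac12,\frac32,\dots,L-\frac12$, and by continuity near these values.

On the other hand, at $n=1$ fixing one spin gives a polynomial proportional to
\[
e^K\prod_j(e^K+e^{-K}z_j)+e^{-K}\prod_j(e^{-K}+e^Kz_j).
\]
On the closed polydisc the first term does not vanish, and the second is at most $e^{-2K}$ times the first in modulus. Absence of zeros on the closed polydisc passes to integer powers (Proposition 2(c) of \cite{Ruelle}) and then to nearby $n$. By (c), the Lee-Yang property holds near $n=1,\dots,L$. It can thus be lost and regained arbitrarily many times.

The arcs (\ref{arc}) do not meet the real axis. To see that zeros off the circle can produce a phase transition, take $N$ fast and $N$ slow spins with
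\begin{equation}
-\frac{H_0}{T_\sigma}=\frac{\kappa}{2N}\Big(\sum_i\sigma_i\Big)^2+K\sum_i\sigma_is_i ,\qquad\kappa,K>0. \label{CW}
\end{equation}
The mechanism is that of Aharony's tricritical point in a bimodal random field \cite{Aharony}, which corresponds to $n\to0$.

\medskip\noindent\textbf{Theorem 4.} \emph{For every $0<n<(3-\sqrt5)/2$ there are $\kappa,K>0$ such that the ferromagnet (\ref{CW}) has a first-order transition at some real $h_*>0$. Its Yang-Lee zeros accumulate at $h_*$.}

\medskip\noindent\emph{Proof.} A Gaussian transformation gives
\[
W(s)=\sqrt{\frac{N}{2\pi\kappa}}\int e^{-Nx^2/2\kappa}\prod_i2\cosh(x+Ks_i)\,dx .
\]
Uniformly in $s$, this equals the maximum of the integrand up to a factor $e^{o(N)}$. It depends only on $\sum_i s_i$, which takes $N+1$ values. The maximum over $x$ may therefore be exchanged with the sum over $s$ at the cost of another such factor. For $h\ge0$ we obtain $N^{-1}\log Z\to p(h)=\max_{x\ge0}f(x,h)$, where
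\begin{equation}
f=\psi(x,h)-\frac{nx^2}{2\kappa},\qquad
\psi=\log\big[e^h(2\cosh(x+K))^n+e^{-h}(2\cosh(x-K))^n\big].
\end{equation}
The derivative
\[
\partial_hf=\tanh\Big(h+\frac n2\log\frac{\cosh(x+K)}{\cosh(x-K)}\Big)
\]
is strictly increasing in $x$.

With $t=\tanh K$, Taylor expansion gives
\[
\rho(x):=\frac{2[\psi(x,0)-\psi(0,0)]}{nx^2}=1-(1-n)t^2-\frac Q6x^2+O(x^4),
\]
\[
Q=1-4(1-n)t^2+(1-n)(3-n-n^2)t^4 .
\]
Choose $t^2=2/(3-n-n^2)$, which is less than $1$ in the stated range of $n$. Then $Q=-(n^2-3n+1)/(3-n-n^2)<0$. So $\rho$ is initially positive and increasing, and it tends to zero at infinity. Its maximum $1/\kappa_c$ is attained on a compact set $S\subset(2\delta,\infty)$, for some $\delta>0$.

At $\kappa=\kappa_c$ and $h=0$, the maximizers of $f$ are $0$ and the points of $S$. By continuity there is $h_1>0$ such that no maximizer lies in $[\delta,2\delta]$ for $0\le h\le h_1$ and $\kappa$ near $\kappa_c$. At $(\kappa_c,h_1)$ no maximizer lies in $[0,\delta]$ either, because $\partial_hf$ increases strictly in $x$. This remains true for $\kappa$ slightly below $\kappa_c$, and we fix such a value. At $h=0$ the only maximizer is then $x=0$.

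The fields with a maximizer in $[0,\delta]$, and those with a maximizer in $[2\delta,\infty)$, form two nonempty closed sets covering $[0,h_1]$. They intersect at some $h_*\in(0,h_1)$. The two maximizers at $h_*$ have different values of $\partial_hf$, so $p$ is not differentiable there.

If a disc around $h_*$ were free of zeros for infinitely many $N$, the analytic functions $N^{-1}\log Z$ would have real parts bounded above and would form a normal family on it. Then $p$ would be analytic at $h_*$, a contradiction. $\square$

\medskip
The method of Theorem 1 also yields the Fisher zeros associated with $T_s$, one of the two types proposed in \cite{Sarg}. Take the star at $h=0$ and fixed $K$, and let $b=nK$ be complex with $\mathrm{Re}\,b>0$. In a strip $2l<\mathrm{Re}\,n<2l+2$, $l=0,1,\dots$, Eq. (\ref{split}) becomes
\[
Y_N=2\sum_{j\le l}\binom nj\cosh^Nu_j+\mathbb E\,r(M),\qquad
r(x)=(2\cosh Kx)^n-2\sum_{j\le l}\binom nj\cosh u_jx .
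\]
The term $j=0$ again dominates the first sum, and $r$ decays exponentially. The sum of $r(x)$ over either parity class is analytic in the strip. It is not identically zero, since the term $j=l+1$ of Eq. (\ref{bin}) makes it diverge as real $n$ increases to $2l+2$. Hence $N^{-1}\log|Y_N|\to\log\max\{|\cosh b|,1\}$ almost everywhere. As before, the limiting distribution of Fisher zeros in $\mathrm{Re}\,b>0$ is $(2\pi)^{-1}|d\arg\cosh b|$, on the curve $\sinh(\mathrm{Re}\,b)=|\sin(\mathrm{Im}\,b)|$.

To sum up, the circle theorem extends to all two-temperature ferromagnets exactly at integer temperature ratios. At any other ratio a positive fraction of the zeros can leave the circle, even with short-range couplings. For forests of fast spins the theorem is restored above a ratio proportional to the number of bonds between a tree and the slow spins. Three questions are not settled here: the best constant in this linear law, its validity for fast clusters with loops, and the existence of transitions at nonzero field for non-integer $n\ge(3-\sqrt5)/2$.

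\end{document}
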